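\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic averages and multiple recurrence]
{Double ergodic averages and multiple recurrence on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a von Neumann algebra with a normal faithful tracial state $\tau$ and let $\alpha$ be a trace preserving automorphism of $M$. Austin, Eisner and Tao left two questions open about the multiple ergodic averages of such a system, and we answer both. First, the averages of $\alpha^n(a)\alpha^{2n}(b)$ converge in $L^2(M)$ without any ergodicity assumption. More generally, the averages of $\alpha^n(a)\beta^n(b)$ converge whenever $\alpha$ and $\beta$ generate a nilpotent group, and the trace may be replaced by any normal faithful invariant state. Second, recurrence of order four fails for ergodic systems. In fact, for any $k\geq 4$, every bounded complex sequence is a positive multiple of $\tau(p\,\alpha^n(p)\cdots\alpha^{(k-1)n}(p))$, $n\geq 1$, for some non-zero projection $p$ in some mixing system.
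\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's multiple recurrence theorem \cite{Fu} states that if $T$ is a measure preserving transformation of a probability space $(\Omega,\mu)$, if $\mu(A)>0$ and if $k\geq 2$, then the Ces\`aro means of $\mu(A\cap T^{-n}A\cap\cdots\cap T^{-(k-1)n}A)$ have a positive lower limit. This is the ergodic form of Szemer\'edi's theorem, and it started the study of multiple ergodic averages. Their convergence in $L^2$ was proved by Conze and Lesigne \cite{CL} for two commuting transformations, by Bergelson and Leibman \cite{BL1} for two transformations generating a nilpotent group, and by Host and Kra \cite{HK} for any number of powers of one transformation. Tao \cite{Ta} and Walsh \cite{Wa} then treated general commuting and nilpotent families.

On von Neumann algebras, averages with a single factor are well understood, see \cite{JX} and, for polynomial iterates, \cite{HLRW}. Averages with several factors were considered under various assumptions in \cite{NSZ,Duv,Fi}, and a systematic study was made by Austin, Eisner and Tao \cite{AET}. By a \emph{system} $(M,\tau,\alpha)$ we mean a von Neumann algebra $M$, a normal faithful tracial state $\tau$ on $M$ and a trace preserving $*$-automorphism $\alpha$. For $a\in M$ and $k\geq 2$, we set
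\[
C_k(a;n)=\tau\bigl(a\,\alpha^n(a)\cdots\alpha^{(k-1)n}(a)\bigr),\qquad n\in\Z .
\]
The paper \cite{AET} deals with the following three properties, which hold for all $k$ when $M$ is abelian.
\begin{itemize}
\item[(A)] \emph{Recurrence on average.} For any non-zero $a\geq 0$, the Ces\`aro means of $\operatorname{Re}C_k(a;n)$ have a positive lower limit.
\item[(B)] \emph{Convergence.} For any $a_1,\ldots,a_{k-1}\in M$, the Ces\`aro means of $\alpha^n(a_1)\cdots\alpha^{(k-1)n}(a_{k-1})$ converge in $L^2(M)$.
\item[(C)] \emph{Recurrence on a dense set.} For any non-zero $a\geq 0$, we have $\operatorname{Re}C_k(a;n)>0$ for all $n$ in a set of positive lower density.
\end{itemize}
It is shown there that all three hold for $k=2$, and for any $k$ if the system is asymptotically abelian. Further (B) and (C) hold for ergodic systems when $k=3$. In the negative direction, there are ergodic counterexamples to (A) for $k=3$, to (B) for $k\geq 4$ and to (C) for odd $k\geq 5$, and a non-ergodic counterexample to (C) for $k=3$. Two cases are singled out as open in \cite{AET}: \emph{property (B) for $k=3$ without ergodicity, and property (C) for $k=4$ with ergodicity.} A related structural question from \cite{AET} was answered in \cite{JS}, but we know of no solution to these two problems. The purpose of this paper is to solve them.

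The first one has a positive answer. It is the case $\beta=\alpha^2$ of the next statement, which is a non-commutative version of the convergence theorems of \cite{CL} and \cite{BL1}.

\begin{theorem}\label{T1}
Let $M$ be a von Neumann algebra with a normal faithful tracial state and let $\alpha,\beta$ be trace preserving $*$-automorphisms of $M$ generating a nilpotent group. Then for all $a,b\in M$, the averages
\begin{equation}\label{Av}
A_I(a,b)=\frac1{|I|}\sum_{n\in I}\alpha^n(a)\beta^n(b)
\end{equation}
converge in $L^2(M)$ when the length of the interval $I\subset\Z$ tends to infinity.
\end{theorem}

When $\alpha$ and $\beta$ commute we also identify the limit, see Theorem \ref{Comm}. The second problem has a negative answer. Indeed, from $k=4$ on, positivity and mixing put no restriction at all on the sequence $C_k(a;n)$.

\begin{theorem}\label{T2}
Let $k\geq 4$ and let $(z_n)_{n\geq 1}$ be a sequence of complex numbers. The following assertions are equivalent.
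\begin{itemize}
\item[(i)] The sequence $(z_n)_{n\geq1}$ is bounded.
\item[(ii)] There exist a system $(M,\tau,\alpha)$ and a positive $a\in M$ such that $C_k(a;n)=z_n$ for all $n\geq 1$.
\item[(iii)] There exist a mixing system $(M,\tau,\alpha)$, a non-zero projection $p\in M$ and a constant $c>0$ such that $C_k(p;n)=cz_n$ for all $n\geq 1$.
\end{itemize}
\end{theorem}

For a self-adjoint $p$ we have $C_k(p;-n)=\overline{C_k(p;n)}$. Thus the choice $z_n=-1$ gives a mixing system and a projection such that $C_k(p;n)<0$ for all $n\neq 0$. This disproves (C) for $k=4$, and also for the even $k\geq 6$.

Parts of our proofs resemble the method used by Duquet and Le Merdy \cite{DLM} to characterize absolutely dilatable Schur multipliers. It has two halves. In the first, the dilation algebra is written as an algebra of matrices over a finite von Neumann algebra $N$, so that the dynamics is encoded by one unitary matrix $D$ and the correlations are computed with the trace of $N$. In the second, independent tensor copies turn a complex valued correlation into its powers. We do not need the theorems of \cite{DLM}, but both halves have analogues here. The first analogue appears in the convergence problem, with $N$ the algebra on which $\alpha$ and $\beta$ agree. The second turns a small non-real perturbation of a positive correlation into a negative one.

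Two ingredients are borrowed. The passage to nilpotent groups adapts the induction of Walsh \cite{Wa}, in the spirit of Austin's proof by couplings \cite{Au}. The use of groups whose relations are indexed by arithmetic progressions comes from \cite{AET}.

Sections 2 and 3 contain background on systems and on the basic construction, and Section 4 contains the preparatory lemmas. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6. In Section 7 we extend Theorem \ref{T1} to arbitrary normal faithful states.

\section{Dynamical systems}

Let $M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. We write $L^p(M)$ for the associated non-commutative $L^p$-spaces and $(x|y)=\tau(y^*x)$ for the inner product of $L^2(M)$. For $x\in M$ we have
\begin{equation}\label{12}
\norm{x}_1\leq\norm{x}_2\leq\norm{x}^{1/2}\norm{x}_1^{1/2}.
\end{equation}
Hence a bounded net of $M$ converges in $L^1(M)$ if and only if it converges in $L^2(M)$, and the limit then belongs to $M$.

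A trace preserving $*$-automorphism $\alpha$ extends to a unitary $U_\alpha$ on $L^2(M)$. The system $(M,\tau,\alpha)$ is called \emph{ergodic} if $\alpha$ fixes only the scalars, and \emph{mixing} if $\tau(\alpha^n(x)y)\to\tau(x)\tau(y)$ for all $x,y\in M$ when $n\to\infty$. Mixing implies ergodicity, and a tensor product of mixing systems is mixing.

Throughout, $I$ denotes a finite interval of $\Z$, and limits as $|I|\to\infty$ are uniform in the position of $I$. The mean ergodic theorem holds in this sense: if $W$ is a unitary on a Hilbert space, then $|I|^{-1}\sum_{n\in I}W^n$ converges strongly to the orthogonal projection onto the fixed vectors of $W$. We will use van der Corput's inequality in the following form.

\begin{lemma}\label{vdC}
Let $(x_n)_{n\in\Z}$ be a bounded sequence in a Hilbert space. Assume that $\gamma(h)=\lim_{|I|\to\infty}|I|^{-1}\sum_{n\in I}(x_{n+h}|x_n)$ exists for all $h\in\Z$. Then for any $H\geq 1$,
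\[
\limsup_{|I|\to\infty}\Bigl\Vert\frac1{|I|}\sum_{n\in I}x_n\Bigr\Vert^2\leq\frac1{H^2}\sum_{h,h'=1}^H\gamma(h-h').
\]
\end{lemma}

\begin{proof}
The left-hand side does not change if $x_n$ is replaced by $y_n=H^{-1}\sum_{h=1}^Hx_{n+h}$. By convexity it is at most the limit of the averages of $\norm{y_n}^2$, which is the right-hand side.
\end{proof}

\section{The basic construction}

Let $N\subset M$ be a unital von Neumann subalgebra, let $E_N$ be the trace preserving conditional expectation onto $N$, and let $e$ be the orthogonal projection of $L^2(M)$ onto $L^2(N)$. We let $M$ act on $L^2(M)$ by left multiplication, and we let $\M\subset B(L^2(M))$ be the commutant of the right action of $N$. We recall the following facts from \cite[Chapter 4]{SS} or \cite[Appendix F]{BO}. The algebra $\M$ is generated by $M$ and $e$, we have $exe=E_N(x)e$ for $x\in M$ and $e\M e=Ne$, and
\[
\A=\operatorname{Span}\{xey\,:\,x,y\in M\}
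\]
is a $w^*$-dense $*$-subalgebra of $\M$. There is a normal semi-finite faithful trace $\Tr$ on $\M$ such that $\A\subset L^1(\M)$ and
\begin{equation}\label{Trace}
\Tr(xey)=\tau(xy),\qquad x,y\in M.
\end{equation}
It follows that $\A\subset L^2(\M)$ and that
\begin{equation}\label{Inner}
(aeb\,|\,a'eb')_{L^2(\M)}=\tau\bigl(b'^*E_N(a'^*a)\,b\bigr),\qquad a,b,a',b'\in M.
\end{equation}

\begin{remark}\label{Matrices}
The central support of $e$ is $1$. Hence there is a family $(v_i)_{i\in K}$ of partial isometries of $\M$ such that $v_i^*v_i\leq e$ and $\sum_iv_iv_i^*=1$. The map $z\mapsto[v_i^*zv_j]$ identifies $\M$ with a corner of $B(\ell^2_K)\overline{\otimes}N$, so that elements of $\M$ are matrices over $N$. Any normal trace takes the same value at $z\geq0$ and at $\sum_iv_i^*zv_i$, in the sense of increasing limits. Thus a normal trace on $\M$ is determined by its restriction to $e\M e$.
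\end{remark}

We let $\Phi\colon L^1(\M)\to L^1(M)$ be the pre-adjoint of the inclusion $M\subset\M$. This is the pull-down map of Pimsner and Popa \cite{PP}. It is a contraction and by (\ref{Trace}),
\begin{equation}\label{Pull}
\Phi(xey)=xy,\qquad x,y\in M.
\end{equation}
In general $\Phi$ is not continuous for the $L^2$-norms. For this reason we work in $L^1(\M)\cap L^2(\M)$, equipped with the sum of the two norms.

\begin{lemma}\label{Dense}
The space $\A$ is dense in $L^1(\M)\cap L^2(\M)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, any continuous functional on this intersection has the form $z\mapsto\Tr(zy)$ with $y\in\M+L^2(\M)$. Assume that it vanishes on $\A$. Let $u\in\A$. Then $uy\in L^1(\M)$ and $\Tr(zuy)=0$ for all $z\in\A$. Since $\A$ is $w^*$-dense, we get $uy=0$. Now let $q\in\M$ be a projection of finite trace. Then $yq\in L^2(\M)$ and $u(yq)=0$ for all $u\in\A$. By $w^*$-density again, $yq=0$. Hence $y=0$.
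\end{proof}

\section{Preparatory results}

\subsection{The unitary associated with two commuting automorphisms}\label{SubD}
Let $\alpha,\beta$ be commuting trace preserving $*$-automorphisms of $M$. We apply Section 3 to
\[
N=\{x\in M\,:\,\alpha(x)=\beta(x)\}.
\]
This is the fixed point algebra of $\theta=\alpha\beta^{-1}$, and $\alpha(N)=\beta(N)=N$.

\begin{lemma}\label{LD}
The unitary $D=U_\alpha U_\beta^*$ belongs to $\M$, and $\pi(z)=U_\alpha zU_\alpha^*$ defines a trace preserving $*$-automorphism of $\M$. Consequently, the formula
\[
W(z)=\pi(z)D
\]
defines a surjective isometry of both $L^1(\M)$ and $L^2(\M)$. It satisfies
\begin{equation}\label{W}
W(aeb)=\alpha(a)\,e\,\beta(b),\qquad a,b\in M.
\end{equation}
\end{lemma}

\begin{proof}
We have $D=U_\theta$, and $\theta(xy)=\theta(x)y$ for $x\in M$ and $y\in N$. Hence $D$ commutes with the right action of $N$, that is, $D\in\M$. Moreover $De=eD=e$.

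Since $N$ is invariant, $U_\alpha$ and $U_\beta$ commute with $e$. Thus $\pi$ fixes $e$ and restricts to $\alpha$ on $M$, so it is an automorphism of $\M$. By (\ref{Trace}), the normal traces $\Tr\circ\pi$ and $\Tr$ agree on $e\M e$. They are equal by Remark \ref{Matrices}. Finally $W(z)=U_\alpha zU_\beta^*$, hence
\[
W(aeb)=\alpha(a)U_\alpha eU_\beta^*\beta(b)=\alpha(a)eD\beta(b)=\alpha(a)e\beta(b).\qedhere
\]
\end{proof}

We set $S_I=|I|^{-1}\sum_{n\in I}W^n$ and we let $P$ be the orthogonal projection of $L^2(\M)$ onto the fixed vectors of $W$. By (\ref{Pull}) and (\ref{W}), the bilinear average (\ref{Av}) is the image of a linear one:
\begin{equation}\label{Linear}
A_I(a,b)=\Phi\bigl(S_I(aeb)\bigr).
\end{equation}
The next lemma compensates for the lack of $L^2$-continuity of $\Phi$.

\begin{lemma}\label{Key}
For any $z\in L^1(\M)\cap L^2(\M)$, we have $Pz\in L^1(\M)$ and
\begin{equation}\label{KeyIneq}
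\limsup_{|I|\to\infty}\norm{\Phi(S_Iz)}_1\leq\norm{Pz}_2.
\end{equation}
\end{lemma}

\begin{proof}
We have $S_Iz\to Pz$ in $L^2(\M)$ and $\norm{S_Iz}_1\leq\norm{z}_1$. Hence $Pz\in L^1(\M)$ by the non-commutative Fatou lemma \cite[Theorem 3.5]{FK}.

Let $z=aeb$ and $z'=a'eb'$. Since $\tau$ is invariant under $\beta$ and $\beta^{-n}\alpha^n=\theta^n$, we have
\[
\bigl(\Phi(W^nz)\,\big|\,\Phi(W^nz')\bigr)=\tau\bigl(\beta^n(b'^*)\alpha^n(a'^*a)\beta^n(b)\bigr)=\tau\bigl(b'^*\theta^n(a'^*a)b\bigr).
\]
The averages of $\theta^n(a'^*a)$ tend to $E_N(a'^*a)$ in $L^2(M)$. Using (\ref{Inner}) and sesquilinearity, we deduce that
\[
\lim_{|I|\to\infty}\frac1{|I|}\sum_{n\in I}\bigl(\Phi(W^nz)\,\big|\,\Phi(W^nz')\bigr)=(z|z')_{L^2(\M)},\qquad z,z'\in\A.
\]
Fix $z\in\A$. The sequence $x_n=\Phi(W^nz)$ is bounded in $M$, and it satisfies the assumption of Lemma \ref{vdC} with $\gamma(h)=(W^hz|z)$. Therefore
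\[
\limsup_{|I|\to\infty}\norm{\Phi(S_Iz)}_2\leq\Bigl\Vert\frac1H\sum_{h=1}^HW^hz\Bigr\Vert_2,\qquad H\geq1 .
\]
Letting $H\to\infty$ and using (\ref{12}), we obtain (\ref{KeyIneq}) for $z\in\A$.

As functions of $z$, the two sides of (\ref{KeyIneq}) are seminorms, dominated by $\norm{z}_1$ and $\norm{z}_2$ respectively. The general case thus follows from Lemma \ref{Dense}.
\end{proof}

\subsection{Groups defined by arithmetic progressions}\label{SubG}
Fix $k\geq 4$, a countable set $\Lambda$ and, for each $\lambda\in\Lambda$, a set $A_\lambda$ of positive integers. Let $G$ be the group with generators
\[
g(\lambda,j,m),\qquad\lambda\in\Lambda,\quad 0\leq j\leq k-1,\quad m\in\Z,
\]
and relators
\[
r(\lambda,m,n)=g(\lambda,0,m)\,g(\lambda,1,m+n)\cdots g(\lambda,k-1,m+(k-1)n),
\]
for $\lambda\in\Lambda$, $m\in\Z$ and $n\in A_\lambda$. We call $m$ the \emph{position} of the letters $g(\lambda,j,m)^{\pm1}$. Adding $1$ to all positions permutes the relators, and so defines an automorphism $\sigma$ of $G$. Groups of this kind appear in \cite{AET}. We prove the two properties that we need.

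\begin{lemma}\label{Group}
\ 
\begin{itemize}
\item[(1)] If a non-empty cyclically reduced word of length at most $k$ is trivial in $G$, then it is a cyclic permutation of a relator or of the inverse of a relator.
\item[(2)] If $g\in G$ and $\sigma^q(g)=g$ for some $q\neq0$, then $g=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the presentation complex. It has one vertex, one edge for each generator and one $k$-gon for each relator. The link of the vertex is a graph $L$ whose vertices are the origins and the ends of the generators. Each corner of a $k$-gon gives an edge of $L$, joining the end of a letter to the origin of the cyclically next one. Hence $L$ is bipartite. Two cyclically consecutive letters of $r(\lambda,m,n)$ determine $\lambda$, $m$ and $n$, so $L$ has no multiple edge. Thus every closed path without backtracking in $L$ has length at least $4$.

(1) Let $w$ be such a word and take a reduced van Kampen diagram for $w$, see \cite[Chapter V, Sections 1--2]{LS}. The corners around an interior vertex form a closed path without backtracking in $L$, so there are at least $4$ of them. Since $w$ is cyclically reduced, the diagram is not a tree. Let $\Delta$ be a maximal subdiagram homeomorphic to a closed disc. Let $F$, $V_0$, $E_0$ and $B$ be its numbers of faces, interior vertices, interior edges and boundary edges. Then $B\leq|w|\leq k$. Euler's formula and a count of the sides of the faces give
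\[
V_0-E_0+F=1,\qquad kF=2E_0+B,
\]
whence
\begin{equation}\label{Euler}
B=(k-2)F+2-2V_0 .
\end{equation}
Set $\varepsilon=0$ if $F=1$ and $\varepsilon=1$ if $F\geq2$. Each boundary vertex of $\Delta$ carries a corner. If $F\geq 2$, some interior edge meets the boundary, so one of these vertices carries at least two. Counting corners, we get $kF\geq4V_0+B+\varepsilon$. Together with (\ref{Euler}), this yields
\[
B\geq(k-4)F+4+\varepsilon .
\]
If $F\geq 2$, then $B\geq 2k-3>k$, which is impossible. Hence $F=1$ and $B=k=|w|$. Thus $w$ is the boundary label of a single face.

(2) Give each face of $X$ the metric of a regular Euclidean $k$-gon with unit sides. Its angles are at least $\pi/2$, so every injective loop in $L$ has angular length at least $2\pi$. By Gromov's link condition \cite[II.5.4 and II.5.6]{BH}, the universal cover $\widetilde X$ is a CAT(0) space. In particular it is uniquely geodesic.

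The map $\sigma$ induces a cellular isometry of $X$. Its lift $\widetilde\sigma$ fixing a base vertex $o$ satisfies $\widetilde\sigma(go)=\sigma(g)o$. Assume that $\sigma^q(g)=g$ with $q\neq0$ and $g\neq1$. Then $\widetilde\sigma^q$ fixes every point of the geodesic from $o$ to $go$. Projecting to $X$, we find a fixed point of $\sigma^q$ in an open edge or in an open face. This is impossible, because $\sigma^q$ adds $q$ to all positions and so maps no edge and no face to itself.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{The commuting case}
We use the notation of Subsection \ref{SubD}. The following statement already solves the first problem of \cite{AET}.

\begin{theorem}\label{Comm}
Assume that $\alpha$ and $\beta$ commute. Then for all $a,b\in M$,
\[
\lim_{|I|\to\infty}A_I(a,b)=\Phi\bigl(P(aeb)\bigr)\qquad\text{in }L^2(M).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{Key}, $z=aeb-P(aeb)$ belongs to $L^1(\M)\cap L^2(\M)$. We have $Pz=0$, hence $\norm{\Phi(S_Iz)}_1\to0$ by (\ref{KeyIneq}). Since $P(aeb)$ is fixed by $W$, it follows from (\ref{Linear}) that
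\[
\Phi(S_Iz)=A_I(a,b)-\Phi\bigl(P(aeb)\bigr).
\]
This proves convergence in $L^1(M)$. As $\norm{A_I(a,b)}\leq\norm{a}\norm{b}$, convergence in $L^2(M)$ follows from (\ref{12}).
\end{proof}

\begin{remark}
To see what the formula means, suppose that $N=\C1$. For $\beta=\alpha^2$, this is the ergodic case treated in \cite{AET}. Then $\M=B(L^2(M))$, the operator $aeb$ has rank at most one, and $P$ is the projection onto the Hilbert--Schmidt operators $z$ such that $U_\alpha z=zU_\beta$. The limit is $\sum_{|\omega|=1}a_\omega b_{\overline\omega}$, where $a_\omega$ and $b_{\omega}$ are the components of $a$ and $b$ in the $\omega$-eigenspaces of $U_\alpha$ and $U_\beta$, respectively. For a general $N$, the role of the eigenvectors is taken over by the solutions $z\in L^2(\M)$ of the matrix equation $\pi(z)D=z$.
\end{remark}

\subsection{The nilpotent case}
Fix $s\geq 1$. By a \emph{filtered group} we mean a group $G$ with subgroups
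\[
G=G_1\supset G_2\supset\cdots\supset G_{s+1}=\{1\}
\]
such that $[G,G_j]\subset G_{j+1}$ for $1\leq j\leq s$. The $G_j$ are then normal. For $1\leq j\leq s+1$, consider the following assertion.
\begin{itemize}
\item[$(H_j)$] Whenever a filtered group $G$ acts by trace preserving $*$-automorphisms on a von Neumann algebra $M$ with a normal faithful tracial state, and $\alpha,\beta\in G$ satisfy $\alpha^{-1}\beta\in G_j$, the averages $A_I(a,b)$ converge in $L^2(M)$ for all $a,b\in M$.
\end{itemize}
Since $s$ is arbitrary, Theorem \ref{T1} follows from $(H_1)$. The assertion $(H_{s+1})$ is the mean ergodic theorem applied to $ab$. We assume $(H_{j+1})$ and we prove $(H_j)$.

Let $M,G,\alpha,\beta$ be as in $(H_j)$ and fix $b\in M$. Formula (\ref{Av}) makes sense for $a\in L^2(M)$, and $\norm{A_I(a,b)}_1\leq\norm{a}_2\norm{b}$. Hence
\[
V=\{a\in L^2(M)\,:\,A_I(a,b)\text{ converges in }L^1(M)\}
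\]
is a closed subspace of $L^2(M)$. By (\ref{12}), it suffices to show that $V=L^2(M)$. We set
\[
g_m=\alpha^{-m}\beta^m,\qquad m\in\Z.
\]
Since $\alpha$ and $\beta$ have the same image in $G/G_j$, we have $g_m\in G_j$.

\begin{lemma}\label{Dual}
Let $(I_l)_{l\geq1}$ be intervals with $|I_l|\to\infty$, let $(c_l)_{l\geq1}$ be a bounded sequence of $M$ and let $\mathcal U$ be a free ultrafilter on the positive integers. Then the $w^*$-limit
\begin{equation}\label{d}
d=\lim_{l\to\mathcal U}\frac1{|I_l|}\sum_{m\in I_l}\alpha^{-m}(c_l)\,g_m(b^*)
\end{equation}
belongs to $V$.
\end{lemma}

\begin{proof}
We dilate the orbit of $d$ to a larger algebra. Equip $\ell^\infty(I_l;M)$ with the average of the traces of the coordinates, and let $\widetilde M$ be the tracial ultraproduct of these algebras along $\mathcal U$. Its elements are represented by bounded families $(x_{l,m})$, with $l\geq1$ and $m\in I_l$. Constant families give a trace preserving embedding $J\colon M\to\widetilde M$. The associated conditional expectation $E\colon\widetilde M\to M$ is
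\[
E\bigl((x_{l,m})\bigr)=\lim_{l\to\mathcal U}\frac1{|I_l|}\sum_{m\in I_l}x_{l,m}\qquad(w^*\text{-limit}),
\]
and $E(xJ(y))=E(x)y$ for $x\in\widetilde M$ and $y\in M$.

Let $\widetilde G$ be the group of all families of elements of $G$ indexed by the pairs $(l,m)$, and let $\widetilde G_i$ consist of the families with values in $G_i$. This is a filtered group, which acts coordinatewise on $\widetilde M$ and preserves the trace. Define
\[
\widetilde\alpha=(g_m\beta g_m^{-1})_{l,m},\qquad\widetilde\beta=(\beta)_{l,m}.
\]
The coordinates of $\widetilde\alpha^{-1}\widetilde\beta$ are the commutators $g_m\beta^{-1}g_m^{-1}\beta\in G_{j+1}$. Thus $(H_{j+1})$ applies to $\widetilde\alpha$ and $\widetilde\beta$.

Consider $u=(\alpha^{-m}(c_l))_{l,m}$ and $v=(g_m(b^*))_{l,m}$ in $\widetilde M$, and fix $n\in\Z$. Apply $\alpha^n$ to (\ref{d}) and replace $m$ by $m+n$. Shifting $I_l$ by $n$ does not affect the limit, so
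\[
\alpha^n(d)=\lim_{l\to\mathcal U}\frac1{|I_l|}\sum_{m\in I_l}\alpha^{-m}(c_l)\,g_m\beta^n(b^*)=E\bigl(u\,\widetilde\alpha^n(v)\bigr).
\]
Since $J\beta=\widetilde\beta J$, we deduce that
\[
A_I(d,b)=E\Bigl(u\cdot\frac1{|I|}\sum_{n\in I}\widetilde\alpha^n(v)\,\widetilde\beta^n(Jb)\Bigr).
\]
The inner averages converge in $L^2(\widetilde M)$ by $(H_{j+1})$. As $u$ is bounded and $E$ is an $L^2$-contraction, we obtain $d\in V$.
\end{proof}

Now let $a\in L^2(M)$ be orthogonal to $V$. We claim that $\norm{A_I(a,b)}_1\to0$. Otherwise there exist $\delta>0$, intervals $I_l$ with $|I_l|\to\infty$ and contractions $c_l\in M$ such that $\tau\bigl(c_l^*A_{I_l}(a,b)\bigr)\geq\delta$ for all $l$. By the trace property,
\[
\tau\bigl(c_l^*\alpha^m(a)\beta^m(b)\bigr)=\tau\bigl(g_m(b)\,\alpha^{-m}(c_l^*)\,a\bigr)=\bigl(a\,\big|\,\alpha^{-m}(c_l)g_m(b^*)\bigr).
\]
Hence the element $d$ defined by (\ref{d}) satisfies $(a|d)\geq\delta$. This contradicts Lemma \ref{Dual} and proves the claim. The claim implies $a\in V$, so $a=0$. Thus $V=L^2(M)$, which proves $(H_j)$ and Theorem \ref{T1}.

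\section{Proof of Theorem \ref{T2}}

We fix $k\geq4$. The implication ``(iii)$\,\Rightarrow\,$(ii)'' is obtained with $a=c^{-1/k}p$, and ``(ii)$\,\Rightarrow\,$(i)'' follows from $|C_k(a;n)|\leq\norm{a}^k$. It remains to prove ``(i)$\,\Rightarrow\,$(iii)''. In this section, products over a subset of $\{0,\ldots,k-1\}$ are taken in increasing order, and the empty product is $1$.

\subsection{Correlations close to 1}
We set $\delta=(16k^2)^{-k}$.

\begin{proposition}\label{Small}
Let $(w_n)_{n\geq1}$ be complex numbers with $|w_n|\leq\delta$. There exist a mixing system $(M,\tau,\alpha)$ and $b\in M$ with $0\leq b\leq2$ such that for all $n\geq1$ and all $Q\subset\{0,\ldots,k-1\}$,
\begin{equation}\label{Sub}
\tau\Bigl(\prod_{j\in Q}\alpha^{jn}(b)\Bigr)=
\begin{cases}1&\text{if }|Q|<k,\\ 1+w_n&\text{if }|Q|=k.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\{0,1,2,3\}\times\{1,2,\ldots\}$. For $\lambda=(t,d)\in\Lambda$, set $\omega_\lambda=i^t$ and $\varepsilon_\lambda=(2^{-d}\delta)^{1/k}$. Expand in base $2$ the positive and negative parts of the real and imaginary parts of $w_n/\delta$. This provides sets $A_\lambda$ of positive integers such that
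\begin{equation}\label{Binary}
w_n=\sum_{\lambda\in\Lambda}\omega_\lambda\,\varepsilon_\lambda^k\,\chi_{A_\lambda}(n),\qquad n\geq1.
\end{equation}
Let $G$ and $\sigma$ be associated with these sets as in Subsection \ref{SubG}. Let $M$ be the group von Neumann algebra of $G$, with its canonical trace $\tau$, and let $\alpha$ be the automorphism induced by $\sigma$. We regard elements of $G$ as unitaries of $M$. By Lemma \ref{Group}, (2), if $g\neq1$ and $h\in G$, then $\tau(\alpha^n(g)h)\neq0$ for at most one $n$. Hence the system is mixing.

Define
\[
x_\lambda=\omega_\lambda\,g(\lambda,0,0)+\sum_{j=1}^{k-1}g(\lambda,j,0),\qquad b=1+\sum_{\lambda\in\Lambda}\varepsilon_\lambda(x_\lambda+x_\lambda^*).
\]
Since $\sum_{d\geq1}2^{-d/k}\leq2k$, we have $\norm{b-1}\leq2k\sum_\lambda\varepsilon_\lambda\leq16k^2\delta^{1/k}=1$. Thus $0\leq b\leq2$.

Expand the product in (\ref{Sub}) as an absolutely convergent series. The empty word occurs with coefficient $1$. Every other term is a multiple of a word of length at most $|Q|$, whose letters have strictly increasing positions in $\{jn:j\in Q\}$. Such a word is cyclically reduced. By Lemma \ref{Group}, (1), its trace vanishes unless it is a cyclic permutation of some $r(\lambda,m,n')^{\pm1}$. This forces $|Q|=k$.

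Positions increase strictly along a relator. Hence among the cyclic permutations of $r(\lambda,m,n')^{\pm1}$, only $r(\lambda,m,n')$ itself has increasing positions. These positions must be $0,n,\ldots,(k-1)n$, so $m=0$ and $n'=n\in A_\lambda$. The word $r(\lambda,0,n)$ occurs with coefficient $\omega_\lambda\varepsilon_\lambda^k$. Now (\ref{Sub}) follows from (\ref{Binary}).
\end{proof}

\subsection{Tensor powers}
Let $(z_n)_{n\geq1}$ be bounded. Changing the constant $c$ in (iii), we may assume that $|z_n|\leq1$. Set
\[
\zeta_n=z_n-(2^k-1).
\]
Then $1\leq|\zeta_n|\leq2^k$, so $\zeta_n$ has a logarithm $\ell_n$ with $|\ell_n|\leq k+4$. Choose an integer $r\geq1$ such that $\exp((k+4)/r)-1\leq\delta$, and put $w_n=\exp(\ell_n/r)-1$. Then
\[
|w_n|\leq\delta\qquad\text{and}\qquad(1+w_n)^r=\zeta_n .
\]
Let $(M,\tau,\alpha)$ and $b$ be given by Proposition \ref{Small} for this sequence. The $r$-th tensor power $(M_1,\tau_1,\alpha_1)$ of this system is mixing. Consider the positive element
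\[
a=1+b^{\otimes r}\in M_1 .
\]
There are $2^k-1$ proper subsets of $\{0,\ldots,k-1\}$. Hence by (\ref{Sub}), we have for all $n\geq1$
\begin{equation}\label{Exact}
C_k(a;n)=\sum_{Q\subset\{0,\ldots,k-1\}}\Bigl[\tau\Bigl(\prod_{j\in Q}\alpha^{jn}(b)\Bigr)\Bigr]^r=2^k-1+(1+w_n)^r=z_n .
\end{equation}

We finally replace $a$ by a projection. Let $K=1+2^r$, so that $0\leq a\leq K$. Equip $\Omega=[0,1]^{\Z}$ with the product of Lebesgue measures. Let $(M_2,\tau_2,\alpha_2)$ be the tensor product of the Bernoulli shift on $L^\infty(\Omega)$ with $(M_1,\tau_1,\alpha_1)$. This system is mixing. Define a projection $p\in M_2=L^\infty(\Omega)\overline\otimes M_1$ by
\[
p(t)=\chi_{(t_0,\infty)}(a/K),\qquad t=(t_m)_{m\in\Z}\in\Omega .
\]
Then $\alpha_2^m(p)(t)=\chi_{(t_m,\infty)}(\alpha_1^m(a)/K)$. This depends only on $t_m$, and its integral with respect to $t_m$ is $\alpha_1^m(a)/K$. For $n\geq1$ the coordinates $t_0,t_n,\ldots,t_{(k-1)n}$ are independent. Hence (\ref{Exact}) gives
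\[
C_k(p;n)=K^{-k}C_k(a;n)=K^{-k}z_n,\qquad n\geq1 .
\]
Moreover $\tau_2(p)=2/K$, so $p\neq0$. This completes the proof of Theorem \ref{T2}.

\subsection{Complementary results}

\begin{remark}
The condition $k\geq4$ in Theorem \ref{T2} is optimal, since the Ces\`aro means of $C_3(a;n)$ converge by Theorem \ref{T1}. Conversely, Theorem \ref{T1} does not extend to three factors, by \cite{AET} or by Theorem \ref{T2}. It does not extend to solvable groups either, even for abelian $M$, see \cite{BL2}. We do not know whether the algebra in Theorem \ref{T2}, (iii), can be chosen hyperfinite.
\end{remark}

\begin{remark}
In contrast with the commutative case \cite{Wa}, polynomial iterates are not allowed in Theorem \ref{T1}. Let $A$ be any set of positive integers and let $v(n)=(n,n^2)$. Consider the group with generators $g(j,m)$, for $j\in\{0,1,2\}$ and $m\in\Z^2$, and relators
\[
g(0,m)\,g(1,m+v(n))\,g(2,m+2v(n)),\qquad m\in\Z^2,\ n\in A .
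\]
The link is again bipartite without multiple edges. It has no $4$-cycle, because $v(n_1)+v(n_2)$ determines $\{n_1,n_2\}$. In the proof of Lemma \ref{Group}, (1), we now have $B=F+2-2V_0$ and $3F\geq6V_0+B+\varepsilon$, whence $2B\geq6+\varepsilon$. So that statement holds for this group with $k=3$.

The two translations of $\Z^2$ induce commuting automorphisms $\alpha,\beta$ of the group von Neumann algebra, and we obtain
\[
\tau\Bigl(g(0,0)\cdot\alpha^n\beta^{n^2}\bigl(g(1,0)\bigr)\cdot\alpha^{2n}\beta^{2n^2}\bigl(g(2,0)\bigr)\Bigr)=\chi_A(n),\qquad n\geq1 .
\]
If $A$ has no density, the corresponding double averages do not even converge weakly.
\end{remark}

\section{The non tracial case}

The proofs in Section 5 use the trace property. It can nevertheless be removed from the statement, by Haagerup's reduction theorem.

\begin{theorem}\label{T3}
Let $M$ be a von Neumann algebra with a normal faithful state $\varphi$, and let $\alpha,\beta$ be $\varphi$-preserving $*$-automorphisms of $M$ generating a nilpotent group. Then for all $a,b\in M$, the averages $A_I(a,b)$ converge in the strong-$*$ topology when $|I|\to\infty$.
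\end{theorem}

\begin{proof}
Let $\Gamma$ be the discrete group of dyadic rationals, acting on $M$ by the modular group of $\varphi$. Let $\R=M\rtimes\Gamma$, let $\psi$ be the dual state, and let $Z\subset\R$ be the von Neumann algebra generated by $\Gamma$. Then $\psi$ is normal and faithful, it extends $\varphi$, and $Z$ lies in its centralizer. By \cite[Theorem 2.1 and its proof]{HJX}, there are positive invertible elements $h_l\in Z$, $l\geq1$, such that the centralizers $\R_l$ of the functionals $\psi_l=\psi(h_l\,\cdot)$ form an increasing sequence with $w^*$-dense union in $\R$.

Any $\varphi$-preserving automorphism of $M$ commutes with the modular group. Hence it extends uniquely to an automorphism of $\R$ fixing $Z$ pointwise. This extension preserves $\psi$, hence each $\psi_l$ and each $\R_l$. The extensions of $\alpha$ and $\beta$, denoted by the same letters, still generate a nilpotent group.

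Write $\norm{x}_\psi=\psi(x^*x)^{1/2}$. Each of $\psi$ and $\psi_l$ is dominated by a multiple of the other, and $\psi_l$ is a finite trace on $\R_l$. This has two consequences. First, by Theorem \ref{T1}, $A_I(a',b')$ converges for $\norm{\cdot}_\psi$ whenever $a',b'$ belong to the same $\R_l$. Second, there is a constant $K_l$ such that
\[
\norm{xy}_\psi\leq K_l\norm{x}_\psi\norm{y},\qquad x\in\R,\ y\in\R_l .
\]

Let $a,b\in M$ and $\varepsilon>0$. Choose $l$ and $b'\in\R_l$ with $\norm{b-b'}_\psi\leq\varepsilon$. Then choose $l'\geq l$ and $a'\in\R_{l'}$ with $K_l\norm{b'}\norm{a-a'}_\psi\leq\varepsilon$. For every interval $I$,
\begin{align*}
\norm{A_I(a,b)-A_I(a',b')}_\psi&\leq\norm{A_I(a,b-b')}_\psi+\norm{A_I(a-a',b')}_\psi\\
&\leq(\norm{a}+1)\varepsilon .
\end{align*}
Hence $A_I(a,b)$ is Cauchy for $\norm{\cdot}_\psi$. Being bounded, it converges strongly in $M$. The same holds for its adjoint, which is the average of $\beta^n(b^*)\alpha^n(a^*)$.
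\end{proof}

\end{document}
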